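\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\expec}[1]{\mathbb E\left[#1\right]}
\newcommand{\prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\title{Densest Subgraph in Dynamic Graph Streams by Sampling Hash Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of McGregor, Tench, Vorotnikova, and Vu
(MFCS 2015): the maximum density of an $n$-node graph, presented as a stream of
edge insertions and deletions, can be $(1+\epsilon)$-approximated in one pass with
$O(\epsilon^{-2}n\polylog n)$ space, $\polylog(n)$ worst-case update time, and
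$\poly(n)$ post-processing time. Earlier proofs spend much of their effort on
extracting a uniform sample of the edges from the stream. We show that no such
sample is needed. It is enough to hash the edges into a table and keep one random
cell from each row, chosen before the stream begins. The analysis consists of a
balls-in-bins estimate and one application of the Chernoff bound, and each kept
cell is stored as a single polynomial. No $\ell_0$-sampler or other streaming
algorithm is used as a black box.
\end{abstract}

\section{Introduction}

A dynamic graph stream starts from the empty graph on a known set $V$ of $n$ nodes.
Each update inserts an absent edge or deletes a present one. An algorithm reads the
updates once, in limited memory, and must then answer a question about the final
graph $G=(V,E)$. As usual, the stream does not depend on the algorithm's random bits.

The question studied here is how dense a subgraph of $G$ can be. For non-empty
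$U\subseteq V$, write $G_U$ for the subgraph induced by $U$. Its \emph{density} and
the \emph{maximum density} of $G$ are
\[
d(G_U)=|E(G_U)|/|U| \qquad\mbox{and}\qquad d^*=\max_U d(G_U)\ .
\]
When the graph is held in memory, $d^*$ and a set attaining it can be found in
polynomial time by maximum flow computations on networks of linear size
\cite{Goldberg84}. Throughout, $m=|E|$, $n\geq 3$, $0<\epsilon<1/2$, and logarithms
are in base two.

\subsection{Our Results and Previous Work}

We give a new proof of the main theorem of McGregor, Tench, Vorotnikova, and Vu
\cite[Theorem 4]{MTVV15}. With probability at least $1-2n^{-2}$, our one-pass
algorithm returns a $(1+\epsilon)$ approximation of $d^*$, along with a set of nodes
whose density in $G$ is at least $d^*/(1+\epsilon)$. Its costs are:
\begin{itemize}
\item {\em Space:} $O(\epsilon^{-2}n\log^5 n)$ bits, including all stored randomness.
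\item {\em Per-update time:} $O(\log^2 n)$ field operations and memory accesses on
$O(\log n)$-bit values, in the worst case and for every $\epsilon$.
\item {\em Post-processing time:} $\poly(n)$.
\end{itemize}

Bahmani, Kumar, and Vassilvitskii \cite{BKV12} showed that $\Omega(n)$ space is
necessary, and Bhattacharya et al.~\cite{BHNT15} achieved a $(2+\epsilon)$
approximation in near-linear space. The factor $1+\epsilon$ was obtained
independently by McGregor et al.~\cite{MTVV15} and by Esfandiari, Hajiaghayi, and
Woodruff \cite{EHW15}. Both papers show that a uniform sample of the edges preserves
the maximum density, and both then have to produce such a sample with fast updates.

McGregor et al.\ use $O(\log n)$ random partitions of the edges and assign each edge
to the first partition in which its group is small. They draw a binomial sample size
for each small group, fill the sample without replacement from a collection of
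$\ell_0$-samplers \cite{JST11}, and prove that the combined process is equivalent to
independent sampling. Graphs with few edges are treated separately by sparse
recovery. Esfandiari et al.\ use min-wise hashing with $\Omega(n)$-wise independence,
made fast by batched multipoint polynomial evaluation, together with sparse recovery
and $\ell_0$-estimation sketches. These two are the simplest proofs of the theorem
that we know of. More recent work adapts edge sampling to differential privacy
\cite{Zhou25} and to directed graphs \cite{MP26}, or reduces the space for dense
graphs in insertion-only streams \cite{LNSW26}.

Our proof omits the simulation of uniform sampling altogether, and with it the
sketches on which the simulation rests. The only outside results we use are the
Chernoff bound and an exact offline algorithm for densest subgraph. The price is a
sample that is larger by a logarithmic factor, which the space bound absorbs.

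\subsection{Our Approach and Paper Outline}

In Section~\ref{sec:sample}, we hash the edges into a table with at least $m$ cells,
so that every cell receives $O(\log n)$ edges, and we keep one random cell from each
row. Edges that share a cell are kept or lost together, so the edges are not sampled
independently. However, the rows are independent and each contributes only
$O(\log n)$ edges, and this is all that the Chernoff bound requires.

In Section~\ref{sec:stream}, we collect this sample from the stream. There are few
enough rows that all the random choices can be written down in advance. An update
concerns a single row of the table, and so it can be processed quickly.

\paragraph{Remark.} The ingredients are known; our contribution is to combine them
into a direct proof. The use of $d^*\geq m/n$ and a union bound over node sets of
each size comes from \cite{MTVV15,EHW15}, and we follow \cite{EHW15} in measuring
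the error additively and in trying geometrically spaced sampling rates. Hashing the
edges into groups to speed up updates appears in \cite{MTVV15}. Strengthening a hash
function of low independence by a table of independent random offsets is the
technique of Dietzfelbinger and Meyer auf der Heide \cite{DM90}, and our sampling
rule is an instance of it. For dense graphs, Liu et al.~\cite{LNSW26} choose which
node pairs to watch before the stream begins; we do the same with cells. The
polynomial encoding in Lemma~\ref{lem:store} is a variant of those of Minsky,
Trachtenberg, and Zippel \cite{MTZ03} and of Eppstein and Goodrich \cite{EG11}.

\section{Sampling Cells Approximately Preserves Every Density}\label{sec:sample}

Let $k=\lceil 4\log n\rceil$, and let $b$ and $N$ be the smallest powers of two with
\[
b\geq 6\epsilon^{-2}nk^2 \qquad\mbox{and}\qquad N\geq n^2\ .
\]
If $b>N$, the adjacency matrix fits in $b$ bits and the problem can be solved
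exactly, so assume $b\leq N$.

Let $\F$ be the field with $N$ elements, numbered $0,\ldots,N-1$ by their binary
representations. Take $V=\{0,\ldots,n-1\}$ and identify each pair of nodes $u<v$
with the non-zero element numbered $un+v$. Let $h$ be a uniformly random polynomial
over $\F$ of degree less than $k$. By interpolation, its values at any $k$ distinct
points are independent and uniform \cite{WC81}.

\paragraph{The Sampling Procedure.} For $q\in Q=\{1,2,4,\ldots,N/b\}$, consider a
table of $bq$ \emph{cells} arranged in $b$ rows, where row $j\in\{0,\ldots,b-1\}$
consists of the $q$ cells $j,\,j+b,\,\ldots,\,j+(q-1)b$.
\begin{itemize}
\item Place each edge $e$ in cell $h(e)\bmod bq$.
\item In each row $j$, choose one cell $y_{q,j}$ uniformly at random, independently
of $h$ and of the other rows.
\item Keep the edges that lie in chosen cells.
\end{itemize}
For the rest of this section, let $q$ be the smallest element of $Q$ with $bq\geq m$,
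and let $G'$ be the graph on $V$ formed by the kept edges. Such a $q$ exists because
$N\geq m$, and it depends on $G$ alone.

\begin{lemma}\label{lem:load}
With probability at least $1-n^{-2}$, every cell contains fewer than $k$ edges of $G$.
\end{lemma}
\begin{proof}
Since $bq$ divides $N$, any $k$ distinct edges land in independent and uniform cells.
The probability that some $k$ edges share a cell is therefore at most
\[
\binom{m}{k}\frac{1}{(bq)^{k-1}}\ \leq\ \frac{m}{k!}\ \leq\ \frac{n^2/2}{2^{k-1}}
\ \leq\ n^{-2}\ . \qedhere
\]
\end{proof}

We use the Chernoff bound in the following form. If $X$ is a sum of independent
random variables with values in $[0,1]$, and $\mu\geq\expec{X}$, then\footnote{This
follows from Bernstein's inequality
$\prob{|X-\expec{X}|\geq t}\leq 2\exp(-t^2/(2\Var X+2t/3))$, see
\cite[Chapter 2]{BLM13}, by taking $t=\epsilon\mu$ and using
$\Var X\leq\expec{X}\leq\mu$.}
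\begin{equation}\label{eq:chernoff}
\prob{|X-\expec{X}|>\epsilon\mu}\leq 2\exp(-\epsilon^2\mu/3)\ .
\end{equation}

\begin{lemma}\label{lem:density}
Fix any $h$ for which every cell contains fewer than $k$ edges of $G$. With
probability at least $1-n^{-2}$ over the chosen cells,
\[
|q\,d(G'_U)-d(G_U)|\leq\epsilon d^* \qquad\mbox{for all non-empty } U\subseteq V\ .
\]
\end{lemma}
\begin{proof}
If $q=1$ then $G'=G$. Otherwise $m>bq/2$ by the minimality of $q$, and so
$d^*\geq m/n\geq 3\epsilon^{-2}k^2q$.

Fix a set $U$ of $s$ nodes and let $X=|E(G'_U)|/k$. Each row contributes an amount in
$[0,1]$ to $X$, and these contributions are independent. Each edge is kept with
probability $1/q$, so $\expec{X}=s\,d(G_U)/(qk)$. Thus $\mu=sd^*/(qk)$ satisfies both
$\mu\geq\expec{X}$ and $\mu\geq 3\epsilon^{-2}ks$, and \eqref{eq:chernoff} gives
\[
\prob{|q\,d(G'_U)-d(G_U)|>\epsilon d^*}
=\prob{|X-\expec{X}|>\epsilon\mu}
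\leq 2\exp(-ks)\leq 2n^{-4s}\ .
\]
At most $n^s$ sets have size $s$, so the total failure probability is at most
$\sum_{s\geq1}2n^{-3s}=2/(n^3-1)\leq n^{-2}$.
\end{proof}

\begin{corollary}\label{cor:max}
Let $U'$ maximize $d(G'_U)$ and let $D=q\,d(G'_{U'})$. With probability at least
$1-2n^{-2}$,
\[
|D-d^*|\leq\epsilon d^* \qquad\mbox{and}\qquad d(G_{U'})\geq(1-2\epsilon)d^*\ .
\]
\end{corollary}
\begin{proof}
Suppose the conclusions of both lemmas hold. The functions $q\,d(G'_U)$ and $d(G_U)$
differ by at most $\epsilon d^*$ at every $U$, and hence so do their maxima. It
follows that $d(G_{U'})\geq D-\epsilon d^*\geq(1-2\epsilon)d^*$.
\end{proof}

\section{Collecting the Sample from a Dynamic Stream}\label{sec:stream}

We now turn the sampling procedure into a proof of the main theorem.

\begin{theorem}[McGregor et al.~\cite{MTVV15}]\label{thm:main}
The maximum density of a graph given as a dynamic stream can be
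$(1+\epsilon)$-approximated in one pass, with probability at least $1-2n^{-2}$, using
$O(\epsilon^{-2}n\polylog n)$ space, $O(\polylog n)$ worst-case time per update, and
$\poly(n)$ post-processing time.
\end{theorem}

Two points need attention:
\begin{enumerate}
\item A chosen cell ends with few edges, but it may hold many in the middle of the
stream.
\item The right value of $q$ is known only once the stream is over.
\end{enumerate}
For the second, we simply run all $O(\log n)$ values of $q$ side by side. The first
is settled by the next lemma.

\subsection{Storing a Cell}

\begin{lemma}\label{lem:store}
Let $S\subseteq\F\setminus\{0\}$ be an initially empty set that undergoes insertions
and deletions. By storing $k$ field elements and performing $O(k)$ field operations
per update, we can deterministically list $S$ in $\poly(n)$ time whenever $|S|<k$,
however large $S$ was earlier.
\end{lemma}
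\begin{proof}
Store the $k$ coefficients of
\[
P(z)=\prod_{e\in S}(1-ez)\ \bmod z^k\ =\ a_0+a_1z+\cdots+a_{k-1}z^{k-1}\ ,
\]
starting from $P=1$. To insert $e$, multiply by $1-ez$: set
$a_t\leftarrow a_t-ea_{t-1}$ for $t=k-1,\ldots,1$. To delete $e$, apply the inverse
map: set $a_t\leftarrow a_t+ea_{t-1}$ for $t=1,\ldots,k-1$. When $|S|<k$, the product
has degree less than $k$ and so equals $P$. In that case $e\in S$ if and only if
$P(1/e)=0$, and we test every non-zero $e$.
\end{proof}

\subsection{The One-Pass Algorithm}

\begin{enumerate}
\item {\em Pre-Processing:} Choose and store $h$. For each $q\in Q$ and each row $j$,
choose and store $y_{q,j}$, and create an empty set $S_{q,j}$ represented as in
Lemma~\ref{lem:store}.
\item {\em During One Pass:} Keep count of the number of edges. When $e$ is inserted
or deleted, compute $j=h(e)\bmod b$. For each $q\in Q$ with $h(e)\bmod bq=y_{q,j}$,
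apply the same update to $S_{q,j}$.
\item {\em Post-Processing:} Take the smallest $q\in Q$ with $bq\geq m$. List the
sets $S_{q,0},\ldots,S_{q,b-1}$ and let $G'$ be the graph with these edges. Find a
densest subgraph $G'_{U'}$ of $G'$, and return $U'$ and $D=q\,d(G'_{U'})$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
At the end of the stream, $S_{q,j}$ is the set of edges of $G$ in cell $y_{q,j}$.
With probability at least $1-2n^{-2}$, the conclusions of Lemmas~\ref{lem:load} and
\ref{lem:density} both hold for the value of $q$ used in post-processing. Then every
$S_{q,j}$ is listed correctly, $G'$ is the graph analyzed in
Section~\ref{sec:sample}, and the output satisfies the inequalities of
Corollary~\ref{cor:max}. If we run the algorithm with $\epsilon/3$ in place of
$\epsilon$, both $D/(1+\epsilon/3)$ and $d(G_{U'})$ are at most $d^*$ and at least
$(1-2\epsilon/3)d^*\geq d^*/(1+\epsilon)$.

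For each of the $b|Q|$ pairs $(q,j)$ we store one cell number and $k$ field elements.
Together with $h$ and the counter, this takes
$O(bk\log^2n)=O(\epsilon^{-2}n\log^5n)$ bits. An update evaluates $h$ once and
changes at most one set for each $q$, so it takes $O(k|Q|)=O(\log^2n)$ field
operations and memory accesses. Each field operation takes $\polylog(n)$ time, once
an irreducible polynomial defining $\F$ has been found during pre-processing, say by
exhaustive search. Finally, each stored polynomial has constant term $1$ and hence
fewer than $k$ roots. So $G'$ always has fewer than $bk$ edges, and post-processing
with the algorithm of \cite{Goldberg84} takes $\poly(n)$ time within the stated space.
\end{proof}

\section{Conclusion}

A $(1+\epsilon)$ approximation of the densest subgraph in a dynamic stream does not
require a uniform sample of the edges. A sample made of small independent blocks
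serves equally well, and when the blocks are cells of a hash table they can be
selected before any edge arrives. We have made no attempt to save logarithmic
factors, and it would be interesting to know how many of them can be removed without
lengthening the proof.

\end{document}
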